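# Signatures of Stokes forms in all Lie types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu's proof of Zuber's conjecture computes the signature of one Hermitian form attached to an interior point of the Weyl alcove of $SL_N$. We determine the whole congruence class of the underlying Stokes form, for every simple Lie group, every representation and every point of the closed alcove. As an application we find the signature, and the Jordan form of the Coxeter element, for all of Zuber's graphs. This includes the graphs of affine type, where Zuber's rule fails. Our normal form depends on the charges only modulo 2. We use this to disprove a conjecture of Balnojan and Hertling in every dimension $n\ge5$.

## 1. Known results and what is new

The *inertia* $(n_+,n_-,n_0)$ of a list of real numbers counts its positive, negative and zero terms. The inertia of a Hermitian matrix is that of its eigenvalues. Matrices $S$ and $P^*SP$, with $P$ invertible, are *congruent*. For real $t$ put
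$$S[t]=e^{\pi it}S+e^{-\pi it}S^* .$$

Let $p_1>\dots>p_N>p_1-1$ with $\sum p_j=0$. Xu [X, Theorem 1] proved that the two lists
$$(-1)^j\prod_{l=1}^N2\cos\pi\Big(p_l-\frac jN\Big)\qquad\text{and}\qquad \cos\pi q_j,\quad q_j=\frac{N+1}2-j-Np_j \tag{1}$$
($1\le j\le N$) have the same inertia. He deduced Zuber's conjecture [Z, Conjecture 2.5] on the signature of $SL_N$ graphs of class II. The first list is the spectrum of $S[0]$ for a unitriangular Toeplitz matrix $S$, and $p$ ranges over the open alcove of $SL_N$.

The best later results that I know are the following.

* Horocholyn [Ho], adapting an argument of Beukers and Heckman, computed the signature for real Toeplitz matrices of this kind and described the positive definite ones.
* Balnojan and Hertling [BH] described the full Seifert form of these real Toeplitz matrices, boundary cases included, by polarized mixed Hodge structures.
* Guest and Ho [GH] showed, for every simple group, that the Stokes data of the tt\*-Toda equations lie in Steinberg's cross-section. They computed the conjugacy class of the monodromy. This class sees the charges $q$ only modulo 1, whereas a signature depends on them modulo 2.
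* The related irregular Hodge numbers are known in type A [SY] and, in all types, for the Frenkel–Gross connection [QSS], which corresponds to the single point $0$ of the alcove.

To my knowledge, the following results are new.

1. A normal form, the inertia of every $S[t]$, and a positivity criterion, for all simple groups and all representations (Theorems 1–3).
2. The congruence class and signature for Zuber's graphs of both classes (Theorem 4). Class I, which contains the McKay graphs of finite subgroups of $SU(N)$ containing the centre, is not covered by [X].
3. A counterexample to [BH, Conjecture 1.6(b),(c)] (Theorem 5).

The idea of deforming a Stokes matrix to the identity is due to Cecotti and Vafa [CV]. The sign invariant in §4 is the usual Galois-cohomological invariant of a real conjugacy class.

## 2. Statements

### The Stokes form

Let $G$ be a simply connected complex simple group of rank $r$ and Coxeter number $h$. Fix a maximal torus $T$, simple roots $\alpha_1,\dots,\alpha_r$, Chevalley generators $e_j,f_j$, and the corresponding homomorphisms $\varphi_j:SL_2\to G$. Let $\mathfrak a$ be the real span of the coroots and $\rho^\vee$ the half-sum of the positive coroots.

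Let $*$ be the antilinear anti-involution with $e_j^*=f_j$, and write $g^{-*}=(g^*)^{-1}$. Every representation is given an inner product for which $*$ is the adjoint. Let $\alpha_0$ be the lowest root, and choose a root vector $e_0$ with $[e_0,e_0^*]=\alpha_0^\vee$.

Define $j\mapsto j'$ by $\alpha_{j'}=-w_0\alpha_j$, where $w_0$ is the longest element of the Weyl group. Apply this map to words in $1,\dots,r$ letter by letter. Write $\equiv$ for equality of words up to commuting letters that are not adjacent in the Dynkin diagram. Fix an ordering $\mathbf c$ of $1,\dots,r$ and a reduced word $\mathbf w$ for $w_0$ such that
$$\mathbf w'\mathbf w\equiv\mathbf c^h,\qquad \mathbf w\mathbf c\equiv\mathbf c'\mathbf w. \tag{2}$$

Such words exist. Two-colour the diagram, let $\mathbf c=\mathbf c_1\mathbf c_2$ list the two colours, and let $\mathbf w=\cdots\mathbf c_1\mathbf c_2$ have $h$ alternating factors. This is a reduced word for $w_0$ [Bo, V.6, Exercise 2]. The map $j\mapsto j'$ preserves the colours if $h$ is even and exchanges them if $h$ is odd, which gives (2).

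For $z\in\mathbb C^r$ put $b_j(z)=\varphi_j\begin{pmatrix}0&-1\\1&z_j\end{pmatrix}$, and let $b_{\mathbf v}(z)$ be the product along a word $\mathbf v$. Define
$$M(z)=b_{\mathbf c}(z),\qquad \dot w=b_{\mathbf w}(0),\qquad S(z)=\dot w^{-1}b_{\mathbf w}(z).$$
Since $\mathbf w$ is reduced, $S(z)$ is upper unipotent. The elements $M(z)$ form a Steinberg cross-section, as in [GH]. Call $z$ *self-adjoint* if $z_{j'}=\bar z_j$ for all $j$.

Put $a_j(x)=\alpha_j(x)+\delta_{j0}$. The open alcove is $\mathcal A=\{x\in\mathfrak a: a_j(x)>0,\ 0\le j\le r\}$. For $x\in\overline{\mathcal A}$ there is a unique $z(x)$ such that the semisimple part of $M(z(x))$ is conjugate to $e^{2\pi ix}$, and $z(x)$ is self-adjoint (§3). Write
$$S_x=S(z(x)),\qquad M_x=M(z(x)),\qquad q=q(x)=\rho^\vee-hx .$$
We call $q$ the *charge*. It satisfies
$$\alpha_j(q)=1-h\,a_j(x)\qquad(0\le j\le r). \tag{3}$$

Let $J=\{j:a_j(x)=0\}$. The centralizer $L$ of $e^{2\pi ix}$ is a connected reductive group with simple roots $\alpha_j$, $j\in J$. Write the sum of its positive coroots as $2\rho_J^\vee=\sum_{j\in J}r_j\alpha_j^\vee$, and put $E=\sum_{j\in J}\sqrt{r_j}\,e_j$. The triple $(E,2\rho_J^\vee,E^*)$ defines a principal homomorphism $\varphi_x:SL_2\to L$ that commutes with $*$. By (3), the element
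$$q^\circ=q-\rho_J^\vee$$
commutes with $L$.

**Theorem 1 (normal form).** *For every $x\in\overline{\mathcal A}$ there is $g\in G$ with*
$$g^*S_x\,g=e^{-\pi iq^\circ}\,\varphi_x\begin{pmatrix}1&2\\0&1\end{pmatrix}.$$
*For $x\in\mathcal A$ this reads $g^*S_xg=e^{-\pi iq}$, and one can also arrange $g^{-1}M_xg=e^{2\pi ix}$.*

### Signatures

Let $V$ be a finite-dimensional representation of $G$. Decompose it orthogonally into irreducible $\varphi_x(SL_2)$-modules on which $q^\circ$ is scalar. To a summand of dimension $d$ on which $q^\circ=c$, attach the open interval
$$I=(c-d/2,\;c+d/2).$$
Call these, with multiplicity, the *intervals of $(V,x)$*. Let $P_d$ be the matrix of $\begin{pmatrix}1&2\\0&1\end{pmatrix}$ in an orthonormal basis of $\mathrm{Sym}^{d-1}\mathbb C^2$.

**Theorem 2.** *Let $x\in\overline{\mathcal A}$, and let $S_x$ act on $V$.*

(a) *$S_x$ is congruent to $\bigoplus_Ie^{-\pi ic}P_d$. The monodromy $S_x^{-1}S_x^*$ has one Jordan block for each interval, of size $d$ and eigenvalue $(-1)^{d-1}e^{2\pi ic}$.*

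(b) *For every real $t$, the inertia of $S_x[t]$ is*
$$n_+=\sum_I\#\big(I\cap(t+2\mathbb Z)\big),\qquad n_-=\sum_I\#\big(I\cap(t+1+2\mathbb Z)\big),\qquad n_0=\#\{I:\partial I\subset t+\mathbb Z\}.$$
*In particular, for $x\in\mathcal A$ it is the inertia of the list $\cos\pi(\mu(q)-t)$, where $\mu$ runs over the weights of $V$ with multiplicity.*

Xu's theorem is the case $G=SL_N$, $V=\mathbb C^N$, $x\in\mathcal A$, $t=0$ of (b); see §5.

For another example, take $G=E_6$ and $\dim V=27$. Under the principal $SL_2$, $V$ splits into summands of dimensions $17$, $9$ and $1$. So $S_x[0]$ has inertia $(15,12,0)$ at $x=0$, and $(23,4,0)$ at the level-one point $x=\rho^\vee/13$.

**Theorem 3.** *Let $z$ be any self-adjoint point. Write the semisimple part of $M(z)$, up to conjugacy, as $e^{2\pi ix}e^y$ with $x\in\overline{\mathcal A}$ and $y\in\mathfrak a$. Put $q=q(x)$.*

(a) *If none of the numbers $\cos\pi(\mu(q)-t)$ vanishes, their list has the same inertia as $S(z)[t]$ on $V$.*

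(b) *Let $V$ be irreducible and nontrivial. Then $S(z)[0]$ is positive definite on $V$ if and only if $y=0$ and $|\mu(q)|<\frac12$ for every weight $\mu$ of $V$.*

### Zuber's graphs

We use only the following part of the axioms in [Z, §1.2]. There are a finite vertex set $\nu$, a colouring $\tau:\nu\to\{0,\dots,N-1\}$, and commuting real matrices $G_1,\dots,G_{N-1}$ indexed by $\nu$, such that:

* $G_k^t=G_{N-k}$, and $(G_k)_{ab}=0$ unless $\tau(b)\equiv\tau(a)+k\pmod N$.
* The joint eigenvalues are indexed by a multiset $\mathrm{Exp}$ of tuples $\lambda=(\lambda_0,\dots,\lambda_{N-1})$ of nonnegative integers with a fixed sum $\kappa>0$.
* The eigenvalue of $G_k$ at $\lambda$ is the $k$-th elementary symmetric function of the $e^{-2\pi ip_l}$, where $p_j-p_{j+1}=\lambda_j/\kappa$ for $1\le j<N$ and $\sum p_j=0$.

The graph has *class II* if every $\lambda_j$ of every exponent is positive, and *class I* otherwise.

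Let $Z$ have diagonal entries $1$, entries $(G_{\tau(b)-\tau(a)})_{ab}$ when $\tau(a)<\tau(b)$, and zeros elsewhere. Zuber's intersection form is $Z+Z^t$, and his Coxeter element is conjugate to $-Z^{-1}Z^t$ [Z, (30) and Proposition 2.2].

For $\lambda\in\mathrm{Exp}$ with $\lambda_0\neq0$, let $d_\lambda$ be the least $d\ge1$ with $\lambda_{N-d}\ne0$, and put
$$q_\lambda=\frac1\kappa\sum_jj\lambda_j-\frac{N-1}2,\qquad I_\lambda=\big(q_\lambda-\tfrac12,\ q_\lambda+d_\lambda-\tfrac12\big).$$

**Theorem 4.** *For a graph of either class, the conclusions (a) and (b) of Theorem 2 hold for $Z$, with the intervals $I_\lambda$ ($\lambda\in\mathrm{Exp}$, $\lambda_0\ne0$). In particular:*

* *For the intersection form, $n_+$ and $n_-$ are the total numbers of even and of odd integers in these intervals, and $n_0$ is the number of these $\lambda$ with $q_\lambda\in\frac12+\mathbb Z$.*
* *The Coxeter element has one Jordan block for each such $\lambda$, of size $d_\lambda$ and eigenvalue $-e^{2\pi iq_\lambda}$.*

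In class II every $d_\lambda$ is $1$, and the first statement is Zuber's conjecture. The second refines the results of Zuber and Petkova that the Coxeter element has infinite order in class I and finite order in class II [Z, Propositions 2.3, 2.4].

In class I Zuber's rule is false. For the McKay graph of the centre of $SU(4)$, all the charges are half-integers, so that rule would predict the zero form. Theorem 4 gives the single interval $(-2,2)$ and inertia $(1,2,1)$. The eigenvalues are indeed $16,-4,-4,0$.

### The Balnojan–Hertling conjecture

Let $\mathcal T_n$ be the set of real upper unitriangular $n\times n$ matrices $S$ such that $S^{-1}S^t$ has all its eigenvalues on the unit circle. Cecotti and Vafa proposed to attach real spectral numbers to every $S\in\mathcal T_n$. Balnojan and Hertling define them on two families of Toeplitz matrices, called HOR matrices.

Their Conjecture 1.6(b) implies that two HOR matrices joined by a path in $\mathcal T_n$ with constant monodromy eigenvalues have the same spectral numbers. Part (c) implies the same for paths with constant real congruence class. They prove the conjecture for $n=2,3$.

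**Theorem 5.** *For every $n\ge5$, there are two HOR matrices with different spectral numbers that are joined by a path in $\mathcal T_n$ of matrices all congruent over $\mathbb R$. Hence Conjecture 1.6(b),(c) of [BH] is false.*

I do not settle the case $n=4$, or part (a) of that conjecture.

## 3. Preliminaries

Besides the description of $L$ above, we use three standard facts. Let $\chi:G\to\mathbb C^r$ be given by the fundamental characters. It depends only on the semisimple part and separates semisimple classes. An element is *regular* if its centralizer has dimension $r$.

**(F1)** The map $z\mapsto\chi(M(z))$ is a polynomial automorphism of $\mathbb C^r$. Every $M(z)$ is regular, and every regular element is conjugate to exactly one $M(z)$. This is [St, Theorems 1.4 and 7.9], applied to $M(z)^{-1}$. In particular, $z(x)$ is well defined and continuous.

**(F2)** In the adjoint group, every lift of a Coxeter element is conjugate to $e^{2\pi i\rho^\vee/h}$. A principal $SL_2$ sends nontrivial unipotent elements to regular unipotent elements [Ko].

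**(F3)** The elements $\dot s_j=b_j(0)$ satisfy the braid relations, so they define a lift $\dot v$ of each Weyl group element $v$. If $v\alpha_j=\alpha_k$ with $j,k\geq 1$, then $\mathrm{Ad}(\dot v)$ sends $e_j,f_j$ to $e_k,f_k$ [Sp, §9.3].

All elements of $T\,M(0)$ are $T$-conjugate, because a Coxeter element has no nonzero fixed vector. This coset contains the central multiples of $M(0)$. So (F2) shows that $M(0)$ is conjugate to $e^{2\pi i\rho^\vee/h}$ in $G$ itself. Therefore
$$z(\rho^\vee/h)=0,\qquad S_{\rho^\vee/h}=1,\qquad q(\rho^\vee/h)=0. \tag{4}$$
By (2) and (F3), $\dot w^2=M(0)^h=e^{2\pi i\rho^\vee}$. Call this element $\epsilon$. It is central and $\epsilon^2=1$.

A *Stokes pair* is a pair $(S,M)\in G\times G$ with
$$M^*SM=S,\qquad S^{-*}S=\epsilon M^h .$$
The group $G$ acts on Stokes pairs by $(S,M)\cdot g=(g^*Sg,\ g^{-1}Mg)$. For each $x\in\mathfrak a$, the pair $(e^{-\pi iq(x)},e^{2\pi ix})$ is a Stokes pair.

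**Lemma 6.** *The point $z$ is self-adjoint if and only if the semisimple part $m$ of $M(z)$ is conjugate to $m^{-*}$. In that case $(S(z),M(z))$ is a Stokes pair. In particular this applies to $z(x)$.*

*Proof.* Write $\dot w=\dot s_{j'}\dot v$ with $v=s_{j'}w_0$, so that $v\alpha_j=\alpha_{j'}$. By (F3), $\mathrm{Ad}(\dot w)$ sends $e_j,f_j$ to $-f_{j'},-e_{j'}$. Hence the antiholomorphic automorphism $\sigma(g)=\dot wg^{-*}\dot w^{-1}$ sends $e_j,f_j$ to $e_{j'},f_{j'}$. It follows that
$$\sigma(b_{\mathbf v}(z))=b_{\mathbf v'}(z^\dagger),\qquad\text{where } z^\dagger_{j'}=\bar z_j .$$
By the second relation in (2), $b_{\mathbf c'}(z^\dagger)$ is conjugate to $M(z^\dagger)$. So $M(z)^{-*}$ is conjugate to $M(z^\dagger)$, and (F1) gives the first claim.

Now let $z=z^\dagger$, and write $S=S(z)$, $M=M(z)$. Since $\sigma(\dot w)=\dot w$, the relations (2) give
$$M^h=\sigma(\dot wS)\,\dot wS=\epsilon S^{-*}S,\qquad \dot wSM=\sigma(M)\,\dot wS=\dot wM^{-*}S.\qquad\square$$

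**Lemma 7.** *Near any regular element of $G$, there is a continuous map $m\mapsto g(m)\in G$ such that $g(m)\,m\,g(m)^{-1}$ is of the form $M(z)$.*

*Proof.* By (F1), the image of the map $(g,z)\mapsto g^{-1}M(z)g$ is the set of regular elements. The tangent space to the class of $M(z)$ has codimension $r$ and is killed by $d\chi$. On the other hand, $d(\chi\circ M)$ is invertible. So the map is a submersion and has local sections. $\square$

Say that an element of $G$ has *positive spectrum* if its eigenvalues in a fixed faithful representation are real and positive.

**Lemma 8.** *Let $(S_1,M)$ and $(S_2,M)$ be Stokes pairs, and put $C=S_1^{-1}S_2$. Then $CM=MC$ and $C^*S_1=S_1C$. If $C$ has positive spectrum, then $S_2=k^*S_1k$ for some $k\in G$.*

*Proof.* The relations $S_lM=M^{-*}S_l$ give $CM=MC$. From $S_1^{-*}S_1=S_2^{-*}S_2$ we get $C^*S_1=S_2=S_1C$.

If $C$ has positive spectrum, its semisimple part is conjugate to an element of $e^{\mathfrak a}$. By the Jordan decomposition, $C=e^X$ for some $X\in\mathrm{Lie}(G)$ with real eigenvalues. Then $k=e^{X/2}\in G$ is the principal square root of the matrix $C$, so it is a polynomial in $C$ with real coefficients. Hence $k^*S_1=S_1k$, and $k^*S_1k=S_1C=S_2$. $\square$

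## 4. Proof of Theorem 1

### The open alcove

For $x\in\mathcal A$, the element $e^{2\pi ix}$ has centralizer $T$, so it is regular and conjugate to $M_x$. We claim that
$$g^{-1}M_xg=e^{2\pi ix}\quad\Longrightarrow\quad C:=e^{\pi iq}\,g^*S_xg\in e^{\mathfrak a}. \tag{5}$$

Apply Lemma 8 to the pairs $(e^{-\pi iq},e^{2\pi ix})$ and $(S_x,M_x)\cdot g$. It gives $C\in T$ and then $C^*=C$. So $C=\eta e^y$ for unique $y\in\mathfrak a$ and $\eta\in T$ with $\eta^2=1$.

Any other choice of $g$ is $ga$ with $a\in T$. This multiplies $C$ by $a^*a\in e^{\mathfrak a}$, so $\eta$ depends only on $x$. By Lemma 7, $g$ can be chosen locally as a continuous function of $x$. As $\eta$ lies in a finite group and $\mathcal A$ is connected, $\eta$ is constant.

At $x=\rho^\vee/h$, (4) gives $C=g^*g$, which is positive definite in every representation. So $\eta=1$, and (5) holds. Replacing $g$ by $ge^{-y/2}$ proves Theorem 1 for $x\in\mathcal A$.

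### The boundary

Let $x\in\partial\mathcal A$, and put $x_s=x+s\rho_J^\vee/h$. For $j\in J$ we have $a_j(x_s)=s/h$, so $x_s\in\mathcal A$ for small $s>0$. Also
$$q(x_s)=q^\circ+(1-s)\rho_J^\vee .$$
We build a model for $(S_{x_s},M_{x_s})$ whose second entry stays regular at $s=0$.

In $SL_2$, put $\varrho=\mathrm{diag}(\frac12,-\frac12)$ and
$$U_s=\begin{pmatrix}1&2\cos\frac{\pi s}2\\0&1\end{pmatrix},\qquad B_s=\begin{pmatrix}0&-1\\1&2\cos\frac{\pi s}2\end{pmatrix},\qquad R_s=\exp\Big(\frac2h\log B_s\Big),$$
using the principal logarithm. These are continuous for small $s\ge0$, and $R_0$ is a nontrivial unipotent element.

The pair $(U_s,B_s)$ is the Stokes pair of the group $SL_2$ at the alcove point $s\varrho/2$. By the open case for $SL_2$, for each small $s>0$ there is $k_s\in SL_2$ with
$$k_s^*U_sk_s=e^{-\pi i(1-s)\varrho},\qquad k_s^{-1}B_sk_s=e^{\pi is\varrho}.$$
Then $k_s^{-1}R_sk_s=e^{2\pi is\varrho/h}$. Define
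$$\tilde S_s=e^{-\pi iq^\circ}\varphi_x(U_s),\qquad \tilde M_s=e^{2\pi ix}\varphi_x(R_s).$$
Both $q^\circ$ and $e^{2\pi ix}$ commute with the image of $\varphi_x$. Hence, for $s>0$,
$$(\tilde S_s,\tilde M_s)\cdot\varphi_x(k_s)=\big(e^{-\pi iq(x_s)},\ e^{2\pi ix_s}\big). \tag{6}$$
So $(\tilde S_s,\tilde M_s)$ is a Stokes pair for $s>0$, and by continuity also for $s=0$.

The semisimple part of $\tilde M_0$ is $e^{2\pi ix}$. Its unipotent part $\varphi_x(R_0)$ is regular in $L$ by (F2). So $\tilde M_0$ is regular in $G$. Moreover $\chi(\tilde M_s)=\chi(M_{x_s})$ for all small $s\ge0$. By Lemma 7 and (F1), there are $g_s\in G$, continuous for small $s\ge0$, with $g_s^{-1}M_{x_s}g_s=\tilde M_s$. Put
$$C_s=\tilde S_s^{-1}\,g_s^*S_{x_s}g_s .$$

For $s>0$ let $g=g_s\varphi_x(k_s)$. By (6), $g^{-1}M_{x_s}g=e^{2\pi ix_s}$, and
$$\varphi_x(k_s)^{-1}C_s\,\varphi_x(k_s)=e^{\pi iq(x_s)}g^*S_{x_s}g .$$
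By (5) this lies in $e^{\mathfrak a}$. So $C_s$ has positive spectrum for $s>0$. The element $C_0=\lim C_s$ is invertible, so it also has positive spectrum.

Apply Lemma 8 to $(\tilde S_0,\tilde M_0)$ and $(g_0^*S_xg_0,\tilde M_0)$. It gives $g_0^*S_xg_0=k^*\tilde S_0k$ with $k\in G$. Since $\tilde S_0$ is the stated normal form, $g=g_0k^{-1}$ proves the theorem. $\square$

## 5. Type A

Let $G=SL_N$, and take
$$\mathbf c=(N-1,\dots,1),\qquad \mathbf w=(1)(2,1)\cdots(N-1,\dots,1).$$
We check (2). The case $N=2$ is trivial. For $N\ge3$, two words are equivalent exactly when their restrictions to each pair $\{j,j+1\}$ agree. The restrictions of $\mathbf w$ and $\mathbf w'$ are
$$j\,(j+1,j)^{N-1-j}\qquad\text{and}\qquad (j+1)\,(j,j+1)^{j}.$$
Those of $\mathbf c$ and $\mathbf c'$ are $(j+1,j)$ and $(j,j+1)$. Both relations follow.

Put $z_0=z_N=1$. Left multiplication by $b_k\cdots b_1$ replaces the rows $R_1,\dots,R_{k+1}$ of a matrix by
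$$-R_2,\ \dots,\ -R_{k+1},\ \ R_1+z_1R_2+\dots+z_kR_{k+1}.$$
Thus $M(z)$ has $-1$ on the superdiagonal, last row $(z_0,\dots,z_{N-1})$, and zeros elsewhere. Applying the rule for $k=N-1,\dots,1$ and comparing with $z=0$ gives
$$S(z)_{ab}=z_{b-a}\qquad(a\le b).$$

We have $\det(u+M(z))=\sum_{k=0}^Nz_ku^k$. So for $x=\mathrm{diag}(p_1,\dots,p_N)\in\overline{\mathcal A}$,
$$\sum_{k=0}^Nz_k(x)u^k=\prod_{l=1}^N\big(1+ue^{-2\pi ip_l}\big). \tag{7}$$
The diagonal entries of $q(x)$ are the numbers $q_j$ of (1).

Suppose $u^N=e^{-2\pi it}$, and let $v=(u^b)_{b=1}^N$. Since $\bar z_k=z_{N-k}$,
$$(S_x[t]v)_a=e^{\pi it}\Big(\sum_{b\ge a}z_{b-a}u^b+\sum_{b\le a}z_{N+b-a}u^{N+b}\Big)=e^{\pi it}u^a\sum_{k=0}^Nz_ku^k .$$
Take $u=e^{2\pi i(j-t)/N}$ and use (7). The eigenvalues of $S_x[t]$ on $\mathbb C^N$ are therefore
$$(-1)^j\prod_{l=1}^N2\cos\pi\Big(p_l-\frac{j-t}N\Big),\qquad j\in\mathbb Z/N. \tag{8}$$
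At $t=0$ this is the first list in (1). So Theorem 2(b) contains Xu's theorem.

## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** The congruence in (a) is Theorem 1 read in $V$. Congruent matrices have conjugate monodromies. We have $U_0^{-1}U_0^*=-B_0^{-2}$, which acts on $\mathrm{Sym}^{d-1}\mathbb C^2$ as a single Jordan block with eigenvalue $(-1)^{d-1}$. This proves (a).

For (b), it suffices to find the inertia of $(e^{-\pi ic}P_d)[t]=P_d[t-c]$. For $d\ge2$, apply Theorem 1 to $SL_d$ at $x=0$. There $q^\circ=0$ and $\varphi_x$ acts irreducibly on $\mathbb C^d$, so $P_d$ is congruent to the Toeplitz matrix $S_0$. By (8), $P_d[t-c]$ has the inertia of the list
$$(-1)^j\Big(2\cos\frac{\pi(j-t+c)}d\Big)^d,\qquad j\in\mathbb Z,\quad -\frac d2<j-t+c\le\frac d2 .$$
This is clearly also true for $d=1$.

The term indexed by $j$ has sign $(-1)^j$ if $t-j\in I$. The only other possible term has $j-t+c=d/2$. It is zero, and it occurs exactly when $\partial I\subset t+\mathbb Z$. Summing over the intervals proves (b). $\square$

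**Proof of Theorem 3.** (a) By Lemma 6, $e^{2\pi ix}e^y$ and $e^{2\pi ix}e^{-y}$ are conjugate, hence conjugate by some Weyl group element $v$. By uniqueness of the polar decomposition in $T$, $v$ fixes $e^{2\pi ix}$ and $vy=-y$.

For $0\le s\le1$, define $z^{(s)}$ by $\chi(M(z^{(s)}))=\chi(e^{2\pi ix}e^{sy})$. Lemma 6, with the same $v$, shows that this is a path of self-adjoint points from $z(x)$ to $z$. Along it,
$$S[t]=e^{\pi it}S^*\big(\epsilon M^h+e^{-2\pi it}\big),$$
and $\epsilon M^h$ has eigenvalues $e^{-2\pi i\mu(q)}e^{hs\mu(y)}$. By hypothesis none of these equals $-e^{-2\pi it}$. So $S[t]$ stays nonsingular and its inertia is constant.

Finally, move $x$ slightly into $\mathcal A$. This changes neither the inertia of $S_x[t]$ nor the signs of the cosines. Now apply Theorem 2(b).

(b) Sufficiency follows from (a). Conversely, suppose $S(z)[0]$ is positive definite. Since $M(z)$ preserves this form, it is diagonalizable on $V$ with eigenvalues of modulus 1. The kernel of $V$ is finite, so $M(z)$ is semisimple and $y=0$. Since $M(z)$ is regular, $x\in\mathcal A$.

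By Theorem 2(b), for each weight $\mu$ there is an integer $k_\mu$ with $|\mu(q)-2k_\mu|<\frac12$. By (3), $\alpha_j(q)<1$ for $0\le j\le r$. Hence $k_{\mu+\alpha_j}\le k_\mu$ whenever $\mu$ and $\mu+\alpha_j$ are both weights.

The sum of the weight spaces on which $k_\mu$ is minimal is therefore stable under $e_0,\dots,e_r$. These generate $\mathrm{Lie}(G)$, because $e_0$ is a lowest weight vector of the adjoint representation. By irreducibility, $k_\mu$ is constant. Since $q$ has trace zero on $V$, the constant is $0$. $\square$

## 7. Proof of Theorem 4

For $\lambda\in\mathrm{Exp}$ let $x_\lambda=\mathrm{diag}(p_1,\dots,p_N)$, so that $a_j(x_\lambda)=\lambda_j/\kappa$. By (7), the eigenvalue of $G_k$ at $\lambda$ is $z_k(x_\lambda)$.

Substitute $G_k$ for $z_k$ in the matrices $S(z)$ and $M(z)$ of §5, with $G_0=1$. This gives operators $\mathbf S,\mathbf M$ on $\mathbb C^N\otimes\mathbb C^\nu$. The $G_k$ are commuting normal matrices, so they have a common orthonormal eigenbasis. Hence $\mathbf S$ is unitarily equivalent to $\bigoplus_\lambda S_{x_\lambda}$, the operator $\mathbf M$ is invertible, and $\mathbf M^*\mathbf S\mathbf M=\mathbf S$.

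Let $H_k\subset\mathbb C^\nu$ be spanned by the vertices of colour $k$ modulo $N$, so that $G_lH_k\subset H_{k-l}$. Let $u_0,\dots,u_{N-1}$ be the standard basis of $\mathbb C^N$, and put
$$W_s=\bigoplus_{k=0}^{N-1}u_k\otimes H_{k+s},\qquad s\in\mathbb Z/N.$$
These subspaces are mutually orthogonal and $\mathbf S$-stable, and $\mathbf S|_{W_0}=Z$. With $u_{-1}=0$ we have
$$\mathbf M(u_k\otimes v)=-u_{k-1}\otimes v+u_{N-1}\otimes G_kv,$$
so $\mathbf MW_s=W_{s+1}$. The $N$ restrictions of $\mathbf S$ are therefore congruent to each other, and
$$Z^{\oplus N}\ \text{ is congruent to }\ \bigoplus_{\lambda\in\mathrm{Exp}}S_{x_\lambda}. \tag{9}$$

We now list the intervals of $(\mathbb C^N,x_\lambda)$. Number the coordinates $1,\dots,N$ as in §5, and read indices modulo $N$. The operator $E$ links coordinates $j$ and $j+1$ exactly when $\lambda_j=0$. So there is one irreducible summand for each $b$ with $\lambda_b\ne0$. It is spanned by the coordinates $b-d+1,\dots,b$, where $d\ge1$ is least with $\lambda_{b-d}\neq0$.

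By (3), the charges are determined by
$$q_j-q_{j+1}=1-N\lambda_j/\kappa\quad(j\in\mathbb Z/N),\qquad \sum_jq_j=0. \tag{10}$$
On this summand they are $q_b,q_b+1,\dots,q_b+d-1$, so its interval is $(q_b-\frac12,\ q_b+d-\frac12)$. For $b=N$ this is $I_\lambda$.

The equations (10) are compatible with cyclic shifts of the indices. The multiset $\mathrm{Exp}$ is invariant under these shifts, as one sees by multiplying eigenvectors by $e^{2\pi i\tau/N}$ [Z, Proposition 1.2]. So, as $\lambda$ runs over $\mathrm{Exp}$, each $b$ contributes the same multiset of intervals.

By (9) and Theorem 2(a), $Z^{\oplus N}$ is congruent to $N$ copies of $\bigoplus_{I_\lambda}e^{-\pi ic}P_d$. Every complex square matrix is congruent to a direct sum of canonical blocks, unique up to order [HS]. So we may cancel the factor $N$. The Jordan form and inertia follow from the computations for $P_d$ in §6. $\square$

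**Remark.** The same substitution defines intersection forms in every type. Take commuting normal matrices whose joint eigenvalues are $\chi(e^{-2\pi ix})$, for $x$ in a finite multiset in $\overline{\mathcal A}$. Examples are the fusion matrices of the fundamental representations for the untwisted affine algebra at any level, and the McKay matrices of a finite subgroup of $G$. By (F1), $z(x)$ is a polynomial in these eigenvalues. Substituting the matrices gives a block unitriangular operator on $V\otimes\mathbb C^\nu$ that is unitarily equivalent to $\bigoplus S_x$. Theorem 2 computes its signature. By (9), for $SL_N$ and $V=\mathbb C^N$ it is congruent to $N$ copies of Zuber's form.

## 8. Proof of Theorem 5

The family $T_{\mathrm{HOR}1}(n,\mathbb R)$ of [BH] consists of the real matrices $S_x$ of §5, with $N=n$. They are given by the condition $q_{n+1-j}=-q_j$. The roots of (7) are
$$\xi_j=-e^{2\pi ip_j}=e^{-2\pi i(q_j+j-1/2)/n}.$$
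The $q_j$ are continuous and vanish at the identity matrix. Hence they are the spectral numbers of $S_x$ as defined in [BH, Theorem 1.3(b)].

For $|u|<\frac14$ put
$$q(u)=\big(\tfrac54+u,\ \tfrac34+u,\ 0,\dots,0,\ -\tfrac34-u,\ -\tfrac54-u\big),$$
with $n-4\ge1$ zeros. All cyclic differences $q_j-q_{j+1}$ are less than 1. By (3), $q(u)$ is the charge of a point of $\mathcal A$. Let $X(u)$ be the corresponding HOR matrix, and put $D(u)=e^{-\pi iq(u)}$. For $u>0$, the matrices $X(u)$ and $X(-u)$ have different spectral numbers, since the largest ones are $\frac54+u$ and $\frac54-u$.

The vectors $v_j=(1,\xi_j,\dots,\xi_j^{n-1})^t$ are eigenvectors of $M_x$ for the distinct eigenvalues $e^{2\pi ip_j}$, and $v_{n+1-j}=\bar v_j$. By Theorem 1,
$$v_j^*X(u)v_k=\delta_{jk}\,m_j\,e^{-\pi iq_j(u)}\qquad\text{with } m_j>0.$$
Since $X(u)$ is real, $m_{n+1-j}=m_j$. Let $g(u)$ have columns $v_j/\sqrt{m_j}$, and let $\Pi$ be the order-reversing permutation matrix. Then $g(u)$ is continuous in $u$, and
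$$g(u)^*X(u)g(u)=D(u),\qquad\overline{g(u)}=g(u)\Pi .$$

For $0\le s\le1$, let $k_s$ be the rotation through $\pi s/2$ in each of the ordered coordinate planes $(1,n-1)$ and $(n,2)$, fixing the other coordinates. It is real and commutes with $\Pi$. We have
$$q_1(u)=q_{n-1}(-u)+2,\qquad q_2(u)=q_n(-u)+2 .$$
Therefore
$$k_1^*D(u)k_1=D(-u),\qquad k_s^*D(0)k_s=D(0)\quad\text{for all }s. \tag{11}$$

The matrix $Q_s=g(u)\,k_s\,g((1-2s)u)^{-1}$ is real, because $k_s$ commutes with $\Pi$. Put $Y(s,u)=Q_s^tX(u)Q_s$. By (11),
$$Y(0,u)=X(u),\qquad Y(1,u)=X(-u),\qquad Y(s,0)=X(0).$$
All leading principal minors of $X(0)$ equal 1. By compactness of $[0,1]$, we can fix a small $u>0$ such that all leading principal minors of $Y(s,u)$ are positive for every $s$.

Gaussian elimination now gives $Y(s,u)=\Lambda_s\Delta_s\Omega_s$, continuously in $s$. Here $\Lambda_s$ is lower unitriangular, $\Delta_s$ is positive diagonal and $\Omega_s$ is upper unitriangular. Put $F_s=(\Lambda_s^t)^{-1}\Delta_s^{-1/2}$. Then
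$$F_s^t\,Y(s,u)\,F_s=\Delta_s^{1/2}\,\Omega_s(\Lambda_s^t)^{-1}\Delta_s^{-1/2}$$
is real and upper unitriangular. It is congruent over $\mathbb R$ to $X(u)$, so it lies in $\mathcal T_n$ and has the same monodromy eigenvalues as $X(u)$. Finally $F_0=F_1=1$, since $X(\pm u)$ are already upper unitriangular. This is the required path from $X(u)$ to $X(-u)$. $\square$
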